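\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rq}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\dd{\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Common solutions of the Navier--Stokes and heat equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Beltrami flow is a solution of the Navier--Stokes equations whose convective term is a gradient, so that it evolves by the heat equation. In even dimensions there are such flows in the Schwartz class. We prove that on $\R^3$ every such flow with integrable velocity is zero, and every such flow with integrable vorticity is potential. More precisely, the Fourier transform of a generalized Beltrami flow vanishes on each open set where it is continuous, or where it is a locally integrable function of one helicity.
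\end{abstract}

\section{Introduction}

Consider the Navier--Stokes equations
\begin{equation}\label{ns}
\partial_t u+u\cdot\nabla u+\nabla p=\Delta u,\qquad \dv u=0
\end{equation}
in the whole space. If $u\cdot\nabla u$ is a gradient at all times, it is absorbed by the pressure and (\ref{ns}) reduces to the heat equation. Such solutions are called \emph{generalized Beltrami flows}. They include many of the classical exact solutions, see \cite[Wang]{wang}. In the plane every flow with radial vorticity is of this kind. These flows are the standard exceptions to the lower bounds for the decay of solutions of (\ref{ns}): they can stay in the Schwartz class, and their energy can decay exponentially \cite[Schonbek]{sch}. In every even dimension there are similar flows $u=f(|x|,t)Jx$, where $J$ is an orthogonal complex structure, cf.\ \cite[Schonbek, Schonbek, S\"uli]{sss}.

The question studied here is whether there are localized generalized Beltrami flows in dimension three. It is one half of a problem recorded in \cite[Brandolese]{bra}, who asks for rapidly decreasing solutions of (\ref{ns}) on $\R^3$, either with vanishing nonlinear term or without. We show that the answer is negative, even if the velocity or the vorticity is merely integrable (Theorem \ref{t2}). No symmetry, smallness or moment condition is needed. This follows from a statement which is local in frequency (Theorem \ref{t1}).

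Several related classes of flows have been studied. Fields of finite energy whose vorticity is parallel to the velocity are zero, by \cite[Nadirashvili]{nad} and \cite[Chae, Constantin]{cc}. Those results concern a single time. Our question cannot be decided at a single time, because there are smooth compactly supported steady Euler flows \cite[A.~V.~Gavrilov]{gav}. Euler flows with finitely many Fourier modes were classified by \cite[Kishimoto, Yoneda]{ky}. More recently, \cite[Binz, Coiculescu]{bc} excluded self-similar generalized Beltrami flows on $\R^3$ with sufficiently regular initial data of degree $-1$. The same fields as ours appear in \cite[Shahmurov, \S 15]{sha} under the name ``heat-orbit null'', and a cancellation identity on Fourier shells is derived there for Schwartz fields.

In the last section we also deduce that a non-zero flow of finite energy with integrable initial data solves at most one member of the two-parameter family of Navier--Stokes equations (Theorem \ref{t3}).

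\section{The Fourier transform of a generalized Beltrami flow}

Let $u_0$ be a real divergence-free tempered distribution on $\R^3$. We write
\begin{equation}\label{four}
u(x,t)=e^{t\Delta}u_0=\int v(\xi)\,e^{ix\cdot\xi-t|\xi|^2}\,\dd\xi ,
\end{equation}
where the distribution $v$ is the Fourier transform of $u_0$. We call $u$ a \emph{generalized Beltrami flow} if
\begin{equation}\label{gb}
\curl(u\cdot\nabla u)=0,\quad\mbox{or equivalently}\quad \curl(u\times\curl u)=0,
\end{equation}
for all $t>0$. The function (\ref{four}) is holomorphic on $\C^3\times\{\mathrm{Re}\,t>0\}$. So if (\ref{gb}) holds on some time interval, it holds on this whole complex domain. All dot and cross products below are complex bilinear, and a vector $e$ is \emph{null} if $e\cdot e=0$.

We say that $v$ has \emph{one helicity} on an open set $\Omega$ if $i\xi\times v=\pm|\xi|v$ almost everywhere in $\Omega$, with a fixed sign.

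\begin{Thm}\label{t1}
Let $u$ be a generalized Beltrami flow, and let $\Omega\subset\R^3$ be an open set on which $v$ is a locally integrable function. If $v$ is continuous on $\Omega$, or has one helicity on $\Omega$, then $v=0$ on $\Omega$.
\end{Thm}

\begin{Rq}
Functions cannot be replaced by measures in this statement. The Trkal flows $u=e^{-t}u_0$, $\curl u_0=u_0$, have one helicity, and their Fourier transforms are carried by a sphere. For planar radial vortices $v$ is carried by a plane.
\end{Rq}

\noindent{\bf Outline of the Proof.} The behaviour of $v$ near a frequency $k$ governs the behaviour of $u$ near the complex point $x=-2itk$ as $t\to\infty$. This is the usual localization by the FBI transform \cite[Sj\"ostrand]{sjo}. If $v$ is continuous, then (\ref{gb}) forces the direction of $v$ to be parallel along each sphere $|\xi|=\mathrm{const}$. The curvature of the sphere then implies that $v$ has locally one helicity (section \ref{pol}). The Gauss--Bonnet theorem was used to the same effect in \cite{ky}, for finitely many modes.

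The main case is that of one helicity. We write the equations in a complex moving frame (section \ref{frame}), in the spirit of \cite[Newman, Penrose]{np}. Three functions $\eta,\kappa,\sigma$ measure the distance from $u$ to a family of complex solutions with $u\cdot u=0$. We show that near $x=-2itk$ they decay faster than any power of $1/t$ (sections \ref{ray} and \ref{near}). Next we show that the differential ideal which they generate is equal to its square (section \ref{ideal}). It follows that they vanish identically. Thus $u\cdot u=0$, and since $u$ is real, $u=0$.

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.} We may assume that $0\notin\Omega$.

\subsection{The case when $v$ is continuous}\label{pol}

\begin{Pro}\label{p1}
If $v$ is continuous on $\Omega$, then $v\cdot v=0$ on $\Omega$.
\end{Pro}

\noindent{\bf Proof.} For $k\in\Omega$ put
$$V(k)=(t/\pi)^{3/2}\int v(\xi)e^{-t|\xi-k|^2}\dd\xi=(t/\pi)^{3/2}e^{-t|k|^2}u(-2itk,t).$$
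Frequencies away from $k$ contribute exponentially little. Hence, locally uniformly on $\Omega$ as $t\to\infty$, we have $V\to v$ and $\partial^\alpha V=o(t^{|\alpha|/2})$ for $\alpha\ne0$. The equations $\dv u=0$ and (\ref{gb}) are invariant under complex dilations, so they hold for $e^{t|k|^2}V$ in the variable $k$. With $F=V\cdot\nabla V-(\dv V)V$ they read
$$2t\,k\cdot V+\dv V=0,\qquad 4t\,k\times F+\curl F=0 .$$
By the first equation, the radial component of $V$ is $o(t^{-1/2})$ and its gradient is $o(1)$. By the second, $k\times F=o(1)$. Let $Y$ be the part of $V$ tangent to the spheres $|k|=\mathrm{const}$. In terms of the connection and divergence of such a sphere we obtain
$$\nabla_YY-(\dv Y)Y=o(1).$$
For a tangent vector $X$ one has $\det(\nabla_XY,Y)+\det(X,\nabla_YY)=(\dv Y)\det(X,Y)$. Therefore the one-form $\det(Y,\nabla Y)$ is $o(1)$. In a local orthonormal frame with connection form $\varpi$ this says
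$$Y_1\,\dd Y_2-Y_2\,\dd Y_1+(Y_1^2+Y_2^2)\,\varpi=o(1).$$
Suppose that $v\cdot v\neq0$ on a small closed spherical disc. As $Y\to v$, for large $t$ the function $\log\big((Y_1+iY_2)/(Y_1-iY_2)\big)$ has a smooth branch on the disc, with differential $-2i\varpi+o(1)$. So the integral of $\varpi$ over the boundary is zero. Up to sign, this integral is the total curvature of the disc, a contradiction. $\Box$

\medskip
The null vectors orthogonal to $\xi$ form two complex lines, which are the eigenlines of $i\xi\times$ with eigenvalues $\pm|\xi|$. Since $\xi\cdot v=0$, a continuous $v$ has one helicity near each point where it is non-zero. \emph{It remains to treat the case of one helicity.}

\subsection{The equations in a moving frame}\label{frame}

Let $e_0,e_1,e_2$ be a basis of $\C^3$ with $e_0\cdot e_2=e_1\cdot e_1=1$ and all other products zero. Then $\iota=\det(e_0,e_1,e_2)=\pm i$. The operator $\mathcal C=\iota\curl$ satisfies $\mathcal C^2=\Delta$ on divergence-free fields, so $u_t=\mathcal C^2u$. Where $A=u\cdot e_2\ne0$, we define functions $w,\eta$ and a frame $h,n,m$ by
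$$u=Ah,\qquad h=e_0+we_1+(\eta-\tfrac12w^2)e_2,\qquad n=e_1-we_2,\qquad m=e_2 .$$
We have $h\cdot h=2\eta$ and $h\cdot m=n\cdot n=1$, and the other products vanish. In particular
\begin{equation}\label{uu}
u\cdot u=2A^2\eta .
\end{equation}
Put $D=h\cdot\nabla$, $N=n\cdot\nabla$, $M=m\cdot\nabla$, $\phi=\log A$, and
\begin{gather*}
\kappa=Dw,\quad\sigma=Nw,\quad\rho=Mw,\quad\tau=w_t,\qquad
\theta=D\phi,\quad\mu=N\phi,\quad\nu=M\phi,\\
\lambda=\mu-\rho,\qquad g=N\lambda,\qquad \ell=M\lambda,\qquad\zeta=D\eta .
\end{gather*}
From $\dd h=n\,\dd w+m\,\dd\eta$ and $\dd n=-m\,\dd w$ we get
\begin{equation}\label{comm}
\begin{aligned}
&[M,N]=-\rho M,\quad [M,D]=\rho N+(M\eta)M,\quad [D,N]=-\sigma N-(\kappa+N\eta)M,\\
&[\partial_t,M]=0,\quad[\partial_t,N]=-\tau M,\quad[\partial_t,D]=\tau N+\eta_tM .
\end{aligned}
\end{equation}
Applied to $w$, $\phi$ and $\lambda$, these relations give
\begin{equation}\label{geo}
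\begin{aligned}
&N\rho=\rho^2+M\sigma,\quad D\rho=M\kappa-\rho(\sigma+M\eta),\quad D\sigma=N\kappa-\rho(\kappa+N\eta)-\sigma^2,\\
&\rho_t=M\tau,\quad \sigma_t=N\tau-\rho\tau,\quad\kappa_t=D\tau+\sigma\tau+\rho\eta_t,\\
&D\nu=M\theta-\rho\mu-\nu M\eta,\quad D\phi_t=\theta_t-\mu\tau-\nu\eta_t,\quad N\ell=Mg+\rho\ell,\\
&D\ell=MD\lambda-\rho g-\ell M\eta,\quad Dg=ND\lambda-\sigma g-(\kappa+N\eta)\ell .
\end{aligned}
\end{equation}
The condition $\dv u=0$ reads $\theta+\sigma+M\eta=0$.

\begin{Pro}\label{p2}
We have $\mathcal Cu=A(\lambda h+d\,n-c\,m)$, where
\begin{equation}\label{cd}
c=N\eta+2\mu\eta-\kappa,\qquad d=\sigma+2M\eta+2\nu\eta .
\end{equation}
For a generalized Beltrami flow,
\begin{gather}
(M+2\nu)c=(N+2\mu-\rho)d,\qquad D\lambda=\mu d-\nu c,\label{b1}\\
Dd=-\rho c+(\sigma-\theta)d,\qquad Dc=-(\sigma+2\theta)c-(\kappa+N\eta)d,\label{b2}\\
\phi_t=\lambda^2+g-(M+\nu)d,\quad \tau=2\ell\eta-Mc-2\rho d,\quad \eta_t=-2g\eta+Nc+2\sigma d .\label{evo}
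\end{gather}
\end{Pro}

\noindent{\bf Proof.} For a vector field $Z$ put $Z_h=Z\cdot h$, $Z_n=Z\cdot n$, $Z_m=Z\cdot m$. Cartan's formula for the exterior derivative and (\ref{comm}) give
\begin{align*}
\mathcal CZ={}&\big[(N-\rho)Z_m-MZ_n\big]h+\big[MZ_h-DZ_m-\rho Z_n-(M\eta)Z_m\big]n\\
&+\big[DZ_n-NZ_h+\sigma Z_n+(\kappa+N\eta)Z_m\big]m .
\end{align*}
For $Z=u$ the triple $(Z_h,Z_n,Z_m)$ is $A(2\eta,0,1)$, which gives the formula for $\mathcal Cu$. For $Z=u\times\curl u$ it is $A^2(0,c,d)$, and $\mathcal CZ=0$ gives (\ref{b2}) and the first equation of (\ref{b1}). The identity $\dv\mathcal Cu=0$ reads $D\lambda+(N+\lambda)d=(M+\nu)c$, whence the second equation of (\ref{b1}).

Finally $u_t=A(\phi_th+\tau n+\eta_tm)$ equals $\mathcal CZ$ for $Z=\mathcal Cu$, whose triple is $A(2\eta\lambda-c,d,\lambda)$. This gives the formula for $\phi_t$, and
\begin{align*}
\tau&=\lambda d+2\ell\eta-D\lambda-(M+\nu)c-\rho d,\\
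\eta_t&=-\lambda c-2g\eta+(D+\theta+\sigma)d+(N+\mu)c .
\end{align*}
Substituting $D\lambda$ and $Dd$ we obtain (\ref{evo}). $\Box$

\medskip
The rest of the proof rests on the following four identities. We need the explicit form of the remainders only in order to estimate them.

\begin{Pro}\label{p3}
For a generalized Beltrami flow,
\begin{gather}
(N-2\rho)\kappa-2\rho N\eta+2(M+\nu)\zeta=Q,\label{e0}\\
\zeta_t+2g\zeta=R_1,\label{e1}\\
\kappa_t-2\ell\zeta-2\rho\eta_t-2\rho^2c=R_2,\label{e2}\\
4\rho^2g\eta+2(N-2\rho)(\ell\zeta)+2(M+\nu)\zeta_t+2\nu_t\zeta=R_3,\label{e3}
\end{gather}
where
\begin{align*}
Q={}&\sigma^2+2(M\eta)^2-2\eta(M\theta-\nu M\eta)+(\sigma-\theta)d,\\
R_1={}&\tau N\eta+\eta_tM\eta-2\eta Dg+DNc+2D(\sigma d),\\
R_2={}&\sigma\tau+2\eta(D\ell+\rho g)-(DMc+\rho Nc)-2dD\rho-2\rho(Dd+\rho c)-2\rho\sigma d,\\
R_3={}&Q_t+\tau M\kappa+2(\kappa+N\eta)M\tau-2\rho\tau M\eta\\
&-2(\eta_t+2\rho c)M\sigma+4\rho^2\sigma d-(N-2\rho)R_2 .
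\end{align*}
\end{Pro}

\noindent{\bf Proof.} To get (\ref{e0}), substitute (\ref{cd}) in the first equation of (\ref{b2}). Then use $DM\eta=M\zeta-\rho N\eta-(M\eta)^2$ and the values of $D\sigma$, $D\nu$ in (\ref{geo}).

To get (\ref{e1}), apply $D$ to the last equation of (\ref{evo}) and commute $D$ with $\partial_t$.

To get (\ref{e2}), insert the value of $\tau$ from (\ref{evo}) in the term $D\tau$ of $\kappa_t=D\tau+\sigma\tau+\rho\eta_t$, and use
\begin{equation}\label{nc}
Nc-\eta_t=2g\eta-2\sigma d .
\end{equation}

The $t$-derivative of (\ref{e0}) is
$$(N-2\rho)\kappa_t-2\rho N\eta_t+2(M+\nu)\zeta_t+2\nu_t\zeta=Q_t+\tau M\kappa+2(\kappa+N\eta)M\tau-2\rho\tau M\eta .$$
By (\ref{e2}) and $N\rho=\rho^2+M\sigma$, the first two terms on the left add up to
$$2(N-2\rho)(\ell\zeta)+2\rho^2(Nc-\eta_t)+2(\eta_t+2\rho c)M\sigma+(N-2\rho)R_2 .$$
Now (\ref{nc}) gives (\ref{e3}). $\Box$

\subsection{The flow near the complex ray $x=-2itk$}\label{ray}

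From now on we suppose that $v$ has one helicity on $\Omega$ and is not zero there. Choose a Lebesgue point $k\in\Omega$ of $v$ with $v(k)\neq0$. After a parabolic dilation, $|k|=1$. The vector $v(k)$ is null and orthogonal to $k$, so we may take
$$e_0=v(k),\qquad e_1=k,\qquad e_2=\bar e_0/|e_0|^2 .$$
For $\xi$ near $k$, the equation $(e_0+We_1-\frac12W^2e_2)\cdot\xi=0$ has an analytic root
$$W(\xi)=-e_0\cdot(\xi-k)+O(|\xi-k|^2).$$
The corresponding null vector has the helicity of $v$, by continuity. Hence near $k$
$$v=a\,(e_0+We_1-\tfrac12W^2e_2),$$
where the scalar function $a$ has Lebesgue value $1$ at $k$.

For small $\eps>0$ we introduce the coordinates and polydiscs
$$z=\eps(x+2itk),\qquad s=\eps^2t,\qquad \Pi_r=\{|z_1|,|z_2|,|z_3|,|s-1|\le r\},\quad r\le\tfrac12 .$$
Then $\nabla=\eps\nabla_z$ and $\partial_t=\eps^2\partial_s+2i\eps k\cdot\nabla_z$. By Cauchy's inequalities, \emph{each derivative in $x$ or $t$ gains a factor $\eps$ on a smaller polydisc.} For $\xi=k+\eps y$ we have
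$$e^{ix\cdot\xi-t|\xi|^2}=e^{ik\cdot x-t}\,e^{iz\cdot y-s|y|^2}.$$
Cut $v$ off smoothly near $k$. Relative to $e^{ik\cdot x-t}$, the discarded part contributes an exponentially small term to (\ref{four}) and to its derivatives. In the remaining part we use the Lebesgue property. Under the normalized complex Gaussian weight, $e_0\cdot y$ has mean $ie_0\cdot z/2s$ and variance $e_0\cdot e_0/2s=0$. So, uniformly on $\Pi_{1/2}$ as $\eps\to0$,
\begin{gather*}
A=\eps^3e^{ik\cdot x-t}\big((\pi/s)^{3/2}e^{-z\cdot z/4s}+o(1)\big),\\
w=\eps\Big(-\frac{i\,e_0\cdot z}{2s}+o(1)\Big),\qquad \eta=o(\eps^2).
\end{gather*}
Differentiating, we obtain on every smaller polydisc
\begin{equation}\label{bg}
\begin{gathered}
\mu,\lambda=i+O(\eps),\quad \nu=O(\eps),\quad\phi_t=-1+O(\eps),\quad \ell=O(\eps^2),\quad\kappa,\sigma=o(\eps^2),\\
\rho=\eps^2\Big(-\frac i{2s}+o(1)\Big),\quad g=\eps^2\Big(-\frac1{2s}+o(1)\Big),\quad \mu_t=\eps^2\Big(-\frac is+o(1)\Big).
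\end{gathered}
\end{equation}

We shall use twice a standard iteration lemma of De Giorgi type.

\begin{Lem}\label{iter}
Let $K,q,\gamma>0$ and $B\ge0$. Let $X\ge0$ be a non-decreasing function on $[r_0,r_1]$ such that
$$X(r')\le K(r-r')^{-q}X(r)^{1+\gamma}+B\qquad(r_0\le r'<r\le r_1).$$
If $KX(r_1)^\gamma$ is smaller than a positive constant depending only on $r_0,r_1,q,\gamma$, then $X(r_0)\le2B$.
\end{Lem}

\noindent{\bf Proof.} Suppose that $X(r_0)>2B$. Then the inequality holds with $(2K,0)$ in place of $(K,B)$. Induction on $j$ gives $X(r_0+2^{-j}(r_1-r_0))\le2^{-qj/\gamma}X(r_1)$. Hence $X(r_0)=0$, a contradiction. $\Box$

\subsection{The decay of $\eta$, $\kappa$ and $\sigma$}\label{near}

\begin{Pro}\label{p4}
For every integer $J\geq4$, the functions $\eta,\kappa,\sigma$ are $O(\eps^J)$ on $\Pi_{1/8}$.
\end{Pro}

\noindent{\bf Proof.} \emph{The helicity relation.} Put $L=2J+4$. We have $e_1\times e_0=-\iota e_0$, and $v$ has one helicity. So near $k$ the operator $\mathcal C$ multiplies $v$ by $i|\xi|$, while $\partial_t+1$ multiplies it by $1-|\xi|^2$. Let $P(X)=i-iX/2+\cdots$ be the Taylor polynomial of degree $L-1$ of $i\sqrt{1-X}$. Then
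$$A^{-1}\mathcal Cu=A^{-1}P(\partial_t+1)u+O(\eps^L)=P(\partial_t+1+\phi_t)h+O(\eps^L).$$
Write $P(\partial_t+1+\phi_t)=\sum p_j\partial_t^j$. The $p_j$ are polynomials in $\phi_t,\phi_{tt},\dots$, and $p_1=-i/2+O(\eps)$. Put $\mathcal T=\sum_{j\ge1}p_j\partial_t^{j-1}$. We compare the coefficients of $n$ and $m$, using $h_t=\tau n+\eta_tm$ and $n_t=-\tau m$. The result is
\begin{equation}\label{hel}
d=\mathcal T\tau+O(\eps^L),\qquad c=-\mathcal T\eta_t+S+O(\eps^L),
\end{equation}
where $S$ is a quadratic form in $\tau,\tau_t,\dots$ with bounded holomorphic coefficients.

By (\ref{cd}) and (\ref{bg}) we have $c,d=o(\eps^2)$, so $\tau=o(\eps^3)$ by (\ref{evo}). Then $d=o(\eps^3)$ by (\ref{hel}), and $\sigma=o(\eps^3)$ by (\ref{cd}). Therefore the function
$$\delta(r)=\eps^J+\max_{\Pi_r}\big(|\eta|+|\kappa|+|\sigma|/\eps\big)$$
satisfies $\delta(1/4)=o(\eps^2)$.

\emph{Notation.} We write $f=O(\eps^j\delta^l)$ if there are $K,q$, independent of $\eps$, such that
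$$\max_{\Pi_{r'}}|f|\le K(r-r')^{-q}\eps^j\delta(r)^l\qquad(\tfrac18\le r'<r\le\tfrac14).$$
Each of $D,N,M,\partial_t$ raises $j$ by one, and a factor $\delta$ may be replaced by $\eps^2$. The errors in (\ref{hel}) are $O(\eps^4\delta^2)$.

The operator $\mathcal S=1-p_1^{-1}\mathcal T$ also raises $j$ by one, and $f=\sum_{i<L}\mathcal S^ip_1^{-1}\mathcal Tf+\mathcal S^Lf$. So for bounded $f$, $j\le4$ and $l\le2$,
\begin{equation}\label{inv}
\mathcal Tf=O(\eps^j\delta^l)\quad\Longrightarrow\quad f=O(\eps^j\delta^l).
\end{equation}

\emph{Linear estimates.} By definition $\sigma,\theta,d=O(\eps\delta)$ and $c=O(\delta)$. Hence $\tau,\eta_t=O(\eps\delta)$ by (\ref{evo}), and $c=O(\eps\delta)$ by (\ref{hel}). Using (\ref{evo}) and (\ref{hel}) once more, we get $\eta_t=O(\eps^2\delta)$ and $c=O(\eps^2\delta)$.

The first equation of (\ref{b1}) reads $(2\mu-\rho)d=(M+2\nu)c-Nd$. Applied twice, it gives $d=O(\eps^3\delta)$. By (\ref{hel}) and (\ref{inv}), $\tau=O(\eps^3\delta)$. The formula for $\tau$ in (\ref{evo}) now shows that $\ell\eta=O(\eps^3\delta)$. Since $\nu_t=M\phi_t=2\lambda\ell+O(\eps^3)$, we also have $\nu_t\eta=O(\eps^3\delta)$.

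These bounds are collected in Table \ref{tab}. Its other entries follow by substitution in (\ref{comm}), (\ref{geo}), (\ref{b1}), (\ref{b2}) and the definition of $Q$. The bound for $\eta Dg$ uses the one for $\ell\eta$, and the bound for $Q_t$ uses the one for $\nu_t\eta$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
order & functions\\ \hline
$O(\delta)$ & $\eta,\ \kappa$\\
$O(\eps\delta)$ & $\sigma,\ \theta,\ D\rho$\\
$O(\eps^2\delta)$ & $c,\ \eta_t,\ D\phi_t$\\
$O(\eps^3\delta)$ & $d,\ \tau,\ \ell\eta,\ \nu_t\eta,\ \sigma_t,\ \theta_t,\ D\lambda,\ D\ell+\rho g$\\ \hline
$O(\eps^3\delta^2)$ & $Dc,\ DNc,\ \eta Dg$\\
$O(\eps^4\delta^2)$ & $Dd+\rho c,\ DMc+\rho Nc,\ Q_t$\\ \hline
\end{tabular}
\caption{Orders of magnitude in the case of one helicity.}\label{tab}
\end{table}

Inspecting the remainders of Proposition \ref{p3} term by term, we find
$$R_1,R_2=O(\eps^3\delta^2),\qquad R_3=O(\eps^4\delta^2).$$

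\emph{Quadratic estimates.} Apply $D$ to the second equation of (\ref{hel}). The bound for $D\phi_t$ and the formula for $[\partial_t,D]$ give $Dp_j=O(\eps^2\delta)$ and $[D,\mathcal T]\eta_t=O(\eps^4\delta^2)$. Moreover $S=O(\eps^6\delta^2)$ and $Dc=O(\eps^3\delta^2)$. Thus $\mathcal TD\eta_t=O(\eps^3\delta^2)$, and (\ref{inv}) gives $D\eta_t=O(\eps^3\delta^2)$. By (\ref{comm}) and then (\ref{e1}),
$$\zeta_t=O(\eps^3\delta^2),\qquad\zeta=O(\eps\delta^2).$$
Now multiply (\ref{e3}) by $\eta$. Every term except the first is $O(\eps^4\delta^3)$; for the term $\nu_t\eta\zeta$ we use $\nu_t\eta=O(\eps^3\delta)$. Since $\rho^2g$ has exact order $\eps^6$, we conclude that
$$\eta^2=O(\eps^{-2}\delta^3).$$

\emph{Iteration.} The relations (\ref{cd}) express $\kappa$ and $\sigma$ in terms of $\eta$, $c$ and $d$. Hence $X=\delta/\eps^2$ satisfies
$$X(r')\le K(r-r')^{-q}\big(X(r)^{3/2}+\eps^2X(r)\big)+\eps^{J-2}.$$
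For small $\eps$ we have $\eps^J\le X\le1$, so the bracket is at most $2X(r)^{1+2/J}$. As $X(1/4)=o(1)$, Lemma \ref{iter} gives $X(1/8)\le2\eps^{J-2}$. $\Box$

\subsection{The ideal generated by $\eta$, $\kappa$ and $\sigma$}\label{ideal}

Put $\Gamma_1=2g-4\lambda\rho$ and $\Gamma_2=\mu_t+N\big(\rho(2\mu-\rho)\big)$. By (\ref{bg}),
$$\Gamma_1=\eps^2\big(-3/s+o(1)\big),\qquad\Gamma_2=\eps^2\big(-i/s+o(1)\big).$$
Let $\mathcal R$ be the $\C$-algebra of meromorphic functions of $(x,t)$ generated by
$$w,\ \eta,\ \theta,\ \mu,\ \nu,\ \phi_t,\ 1/\rho,\ 1/g,\ 1/\Gamma_1,\ 1/\Gamma_2$$
and all their derivatives. It does not depend on $\eps$. For small $\eps$, each of its elements is holomorphic on $\Pi_{1/4}$ and is bounded there by a power of $1/\eps$. Let $\mathcal I\subset\mathcal R$ be the ideal generated by $\eta,\kappa,\sigma$ and all their derivatives.

\begin{Pro}\label{p5}
The functions $\eta,\kappa,\sigma$ belong to $\mathcal I^2$.
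\end{Pro}

\noindent{\bf Proof.} We write $\equiv$ for congruence modulo $\mathcal I^2$. Such congruences may be differentiated. By (\ref{geo}) and Proposition \ref{p2}, the ideal $\mathcal I$ contains
\begin{gather*}
c,\ d,\ \theta,\ \tau,\ \rho_t,\ D\lambda,\ D\rho,\ D\mu,\ Dg,\ N\rho-\rho^2,\ D\ell+\rho g,\ D\nu+\rho\mu,\\
\mu_t-2\lambda g-Ng,\qquad \nu_t-2\lambda\ell-Mg .
\end{gather*}
With $b=\ell/g$ it also contains $Db+\rho$. For $f\in\mathcal I$, the relations (\ref{comm}) give
$$DNf\equiv NDf,\quad DMf\equiv MDf-\rho Nf,\quad (Df)_t\equiv Df_t,\quad (Nf)_t\equiv Nf_t .$$
By (\ref{b2}), $Dc\equiv0$ and $Dd+\rho c\equiv0$. It follows that $Q,R_1,R_2,R_3\equiv0$. We put $\zeta_1=D\zeta$ and $\zeta_2=D^2\zeta$.

\emph{The derivative $N\zeta$.} From $Dc\equiv0$ we get $D\kappa\equiv(N+2\mu)\zeta$. Differentiate this in $t$ and use $\zeta_t\equiv-2g\zeta$. The result is $D\kappa_t\equiv-2gN\zeta-4\rho g\zeta$. On the other hand, $D$ applied to (\ref{e2}) gives $D\kappa_t\equiv2\ell\zeta_1-6\rho g\zeta$. Comparing the two, and then applying $D$, we find
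\begin{equation}\label{nz}
N\zeta\equiv\rho\zeta-b\zeta_1,\qquad N\zeta_1\equiv2\rho\zeta_1-b\zeta_2 .
\end{equation}

\emph{The derivative $M\zeta$.} Substituting $\zeta_t$, $\nu_t$ and $N\ell$ in (\ref{e3}) gives
$$2\rho^2g\eta\equiv2g(M+\nu)\zeta-\ell(N-\rho+2\lambda)\zeta .$$
By (\ref{nz}) this says $\mathcal M\zeta\equiv2\rho^2\eta$, where
$$\mathcal M=2M+b^2D+2(\nu-\lambda b).$$
For $f\in\mathcal I$ we have $\mathcal MDf\equiv D\mathcal Mf+2\rho(N+bD+\rho)f$. Using (\ref{nz}) again, we obtain
\begin{equation}\label{mz}
\mathcal M\zeta\equiv2\rho^2\eta,\qquad\mathcal M\zeta_1\equiv6\rho^2\zeta,\qquad\mathcal M\zeta_2\equiv12\rho^2\zeta_1 .
\end{equation}

\emph{The function $\eta$.} Apply $D$ to (\ref{e0}):
$$N^2\zeta+(2\mu-6\rho)N\zeta+(2N\mu-6\rho\mu)\zeta+2(M+\nu)\zeta_1\equiv0 .$$
Here $\mu=\lambda+\rho$ and $N\mu-g-\rho^2\in\mathcal I$. By (\ref{nz}) and (\ref{mz}),
\begin{align*}
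N^2\zeta&\equiv2\rho^2\zeta-(3\rho b+Nb)\zeta_1+b^2\zeta_2,\\
2(M+\nu)\zeta_1&\equiv6\rho^2\zeta+2\lambda b\zeta_1-b^2\zeta_2 .
\end{align*}
After substitution there remains $\Gamma_1\zeta\equiv(Nb-\rho b)\zeta_1$. The function $\psi=(Nb-\rho b)/\Gamma_1$ satisfies $D\psi\in\mathcal I$, because $Db+\rho$ and $N\rho-\rho^2$ lie in $\mathcal I$. Therefore
$$\zeta\equiv\psi\zeta_1,\qquad\zeta_1\equiv\psi\zeta_2 .$$
Apply $\mathcal M$ to the second congruence. By (\ref{mz}) we get $6\rho^2\zeta\equiv12\rho^2\zeta+2(M\psi)\zeta_2$, that is, $(M\psi)\zeta_2\equiv-3\rho^2\zeta$. Now apply $\mathcal M$ to the first one:
$$2\rho^2\eta\equiv6\rho^2\psi\zeta+2(M\psi)\zeta_1\equiv2\psi\big(3\rho^2\zeta+(M\psi)\zeta_2\big)\equiv0 .$$
Thus $\eta\equiv0$.

\emph{The function $\kappa$.} We now have $c\equiv-\kappa$, so the last equation of (\ref{evo}) gives $N\kappa\equiv0$. By (\ref{e0}), $(N-2\rho)\kappa\equiv0$. Thus $\kappa\equiv0$.

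\emph{The function $\sigma$.} We now have $c\equiv0$, $d\equiv\sigma$ and $\tau\equiv-2\rho\sigma$. From (\ref{b1}) and $\sigma_t=N\tau-\rho\tau$ we get
$$N\sigma\equiv-(2\mu-\rho)\sigma,\qquad\sigma_t\equiv2\rho(2\mu-\rho)\sigma .$$
The compatibility condition $(N\sigma)_t\equiv N\sigma_t$ is $\Gamma_2\sigma\equiv0$. Thus $\sigma\equiv0$. $\Box$

\subsection{End of the proof}

Let $X(r)=\max_{\Pi_r}(|\eta|+|\kappa|+|\sigma|)$. By Proposition \ref{p5}, each of $\eta,\kappa,\sigma$ is a quadratic form in finitely many derivatives of $\eta,\kappa,\sigma$, with coefficients in $\mathcal R$. Hence there is $q$, independent of $\eps$, such that for small $\eps$
$$X(r')\le\eps^{-q}(r-r')^{-q}X(r)^2\qquad(\tfrac1{16}\le r'<r\le\tfrac18).$$
By Proposition \ref{p4}, $\eps^{-q}X(1/8)\to0$. Lemma \ref{iter} with $B=0$ gives $X(1/16)=0$ for small $\eps$. By (\ref{uu}), the holomorphic function $u\cdot u$ vanishes on a polydisc, and hence identically. As $u$ is real at real points, $u=0$. This contradicts $v(k)\ne0$ and completes the proof of Theorem \ref{t1}. $\Box$

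\section{Localized solutions of the Navier--Stokes equations}

We now return to the question raised in the Introduction.

\begin{Thm}\label{t2}
Let $u=e^{t\Delta}u_0$ be a generalized Beltrami flow on $\R^3$.
\begin{enumerate}
\item If $u_0$ is integrable, or is a finite measure, then $u=0$.
\item If $\curl u_0$ is integrable, or is a finite measure, then $u$ is the gradient of a harmonic polynomial.
\item If $u_0\in L^2$ and $v$ has one helicity on $\R^3$, then $u=0$.
\end{enumerate}
\end{Thm}

\noindent{\bf Proof.} In the first case $v$ is continuous. In the second case $\xi\times v$ is continuous, so $v=-|\xi|^{-2}\xi\times(\xi\times v)$ is continuous on $\R^3\setminus\{0\}$. In both cases Theorem \ref{t1} shows that $v$ is supported at the origin, so $u_0$ is a polynomial. A polynomial which defines a finite measure is zero. Hence $u_0=0$ in the first case, and $\curl u_0=0$ in the second. The third case is Theorem \ref{t1} with $\Omega=\R^3$. $\Box$

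\medskip
Equation (\ref{ns}) belongs to the family
\begin{equation}\label{fam}
\partial_tu+\alpha\,u\cdot\nabla u+\nabla p=\beta\Delta u,\qquad\dv u=0\qquad(\alpha\in\R,\ \beta>0),
\end{equation}
in which $\alpha=0$ is the linear Stokes system.

\begin{Thm}\label{t3}
Let $u\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))$ be a weak solution of (\ref{fam}), with initial value $u_0\in L^2$, for two different pairs $(\alpha,\beta)$ and $(\alpha',\beta')$. The two pressures may differ. If $u_0$ or $\curl u_0$ is integrable, then $u=0$.
\end{Thm}

\noindent{\bf Proof.} Subtract the two equations. For almost every $t$ and every divergence-free $Z\in H^1$ we get
$$(\alpha-\alpha')\int(u\cdot\nabla u)\cdot Z+(\beta-\beta')\int\nabla u:\nabla Z=0 .$$
For $Z=u(t)$ the first integral vanishes, so $\beta\ne\beta'$ implies $u=0$. If $\beta=\beta'$, then $\alpha\neq\alpha'$ and $u\cdot\nabla u$ is a gradient. In this case $u=e^{\beta t\Delta}u_0$, so $e^{t\Delta}u_0$ satisfies (\ref{gb}) on a time interval. Theorem \ref{t2} applies, and a polynomial in $L^2$ is zero. $\Box$

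\medskip
In particular, if $u$ is a non-zero Leray solution of (\ref{ns}) with such data, then no constant multiple of $u$ other than $0$ and $u$ solves (\ref{ns}). In the terminology of \cite{bc}, $u$ is not homothetic.

\begin{Rq}
In incompressible resistive magnetohydrodynamics the fluid stays at rest exactly when the magnetic field $B$ solves the heat equation and $B\times\curl B$ is a gradient at all times. By Theorem \ref{t2}, a non-zero integrable magnetic field on $\R^3$ always sets the fluid in motion, even if it is initially a magnetohydrostatic equilibrium.
\end{Rq}

\begin{Rq}
We do not settle the question for arbitrary $u_0\in L^2(\R^3)$. By Theorem \ref{t1}, the Fourier transform of a non-zero example would be discontinuous, and would contain both helicities, in every open set which meets its support. We also leave aside the odd dimensions greater than three, and the other half of the problem in \cite{bra}, which concerns flows whose nonlinear term is not a gradient.
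\end{Rq}

\begin{thebibliography}{99}

\bibitem{bc} T.~Binz, M.~P.~Coiculescu, Homothetic self-similar solutions to the incompressible Navier--Stokes equations, arXiv:2607.12159 (2026).

\bibitem{bra} L.~Brandolese, Space-time decay of Navier--Stokes flows invariant under discrete rotation groups, Math. Ann. 329 (2004), 685--706; arXiv:math/0304436.

\bibitem{cc} D.~Chae, P.~Constantin, Remarks on a Liouville-type theorem for Beltrami flows, Int. Math. Res. Not. (2015), 10012--10016.

\bibitem{gav} A.~V.~Gavrilov, A steady Euler flow with compact support, Geom. Funct. Anal. 29 (2019), 190--197.

\bibitem{ky} N.~Kishimoto, T.~Yoneda, Characterization of three-dimensional Euler solutions supported on finitely many Fourier modes, J. Math. Fluid Mech. 24 (2022); arXiv:2110.08039.

\bibitem{nad} N.~Nadirashvili, Liouville theorem for Beltrami flow, Geom. Funct. Anal. 24 (2014), 916--921.

\bibitem{np} E.~Newman, R.~Penrose, An approach to gravitational radiation by a method of spin coefficients, J. Math. Phys. 3 (1962), 566--578.

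\bibitem{sch} M.~E.~Schonbek, Lower bounds of rates of decay for solutions to the Navier--Stokes equations, J. Amer. Math. Soc. 4 (1991), 423--449.

\bibitem{sss} M.~E.~Schonbek, T.~P.~Schonbek, E.~S\"uli, Large-time behaviour of solutions to the magneto-hydrodynamics equations, Math. Ann. 304 (1996), 717--756.

\bibitem{sha} R.~Shahmurov, Endpoint structure in three-dimensional Navier--Stokes, arXiv:2606.07875 (2026).

\bibitem{sjo} J.~Sj\"ostrand, Singularit\'es analytiques microlocales, Ast\'erisque 95 (1982).

\bibitem{wang} C.~Y.~Wang, Exact solutions of the Navier--Stokes equations: the generalized Beltrami flows, review and extension, Acta Mech. 81 (1990), 69--74.

\end{thebibliography}
\end{document}
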